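\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\eps{\varepsilon}
\def\op{{\rm op}}
\DeclareMathOperator{\complexity}{complex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{The probabilistic regularity lemma at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao's probabilistic form of Szemer\'edi's regularity lemma approximates a random variable, relative to an arbitrary family of $\sigma$-algebras, with an error that is small compared with the whole probability space. We show that, with the same hypotheses and essentially the same bounds, the error can be made small compared with each test, however small that test is. For bounded random variables we gain a factor $\delta$ over H\"older's inequality, for any finite exponents $p_i$, at a cost of $O(\delta^{-\max p_i})$ bits, and this is optimal. In particular, every subgraph of an arbitrary graph $\Gamma$ is within $\delta$, in normalized spectral norm, of a reweighting of $\Gamma$ that is constant between the cells of a partition into $2^{O(\delta^{-2})}$ cells.
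\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma \cite{sz} describes any large dense graph, up to a prescribed error, by a bounded amount of data. Tao \cite{tao} recast it as a statement about a random variable $X$ and a family of $\sigma$-algebras. For a bipartite graph, $X$ is the indicator of the edge set and the $\sigma$-algebras are generated by the two endpoints of a random pair. His main theorem \cite[Theorem 2.11]{tao} extracts a bounded number $M$ of bits from each $\sigma$-algebra to form a coarse approximation to $X$, and then further bits to form a fine approximation. The two are close in $L^2$, and the error of the fine one has correlation at most $1/F(M)$ with any product $\prod_i 1_{A_i}$ of events, one from each $\sigma$-algebra. The function $F$ is arbitrary, and no independence is assumed.

This theorem has been extended to $L^p$ random variables and semirings of tests by Dodos, Kanellopoulos and Karageorgos \cite{dkk}, and placed in a common framework with other regularity lemmas by Carenini and Franchi \cite{cafr}. Bedaywi, Emmons, Haghtalab and Russell \cite{behr} made its weak form algorithmic for dependent pairs. For dense graphs the shape of the bounds is known to be correct \cite{gowers, cf, fl}. In all of these results the error is absolute, so nothing is said about a test whose probability is smaller than the error. (The energy increment argument can be made to give $\P(\bigcap_i A_i)^{1/2}/F(M)$ in place of $1/F(M)$, but this only moves the threshold to $F(M)^{-2}$.)

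For two independent $\sigma$-algebras little is lost, since two small sets of vertices span very few pairs. The singular value decomposition then even gives an estimate in operator norm \cite{fk, szegedy, flz}. Matters are different when we sample a random edge of a sparse graph $\Gamma$, and $X$ is the indicator of a subgraph $G$. Now a tiny set of vertices can contain a large share of its own edges, as happens in a grid, a hypercube, or a disjoint union of cliques. Such sets can overlap and occur in unboundedly many sizes. An absolute error term ignores them, and the number of large singular values is unbounded. Sparse regularity lemmas such as \cite{achkrs, scott, ogt, bv} address another question: they compare $G$ with a step function on all pairs of vertices, and either assume some pseudorandomness or allow the irregular pairs to hold most of the edges.

In this paper we show that a bounded number of bits suffices to control all scales at once. We keep every conclusion of Tao's theorem, and add a fine approximation $X'$ whose error against $\prod_i 1_{A_i}$ is, for bounded $X$, only $O(\P(\bigcup_i A_i)/F(M))$; see Theorem \ref{main}, which also covers all $X \in L^2$. For bounded $X$ we then obtain the stronger estimate
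$$ \Bigl|\E\Bigl((X-X')\prod_i f_i\Bigr)\Bigr| \leq \frac{1}{F(M)}\prod_i \|f_i\|_{p_i} $$
for any finite exponents with $\sum_i 1/p_i = 1$, using $O_\eps(F(M)^{\max p_i})$ further bits, where $\eps$ is the distance allowed between the coarse and fine approximations (Theorem \ref{holder}). Both the range of exponents and the power of $F(M)$ are best possible. For graphs this gives a spectral regularity lemma inside an arbitrary host, with the same number of cells, up to the constant in the exponent, as the Frieze--Kannan lemma needs for the cut norm in a complete host (Theorem \ref{graph}). The approximation $X'$ is measurable in the fine $\sigma$-algebras and close to the conditional expectation of $X$, but we do not prove that it can be taken equal to it; see Remark \ref{condexp}.

Let us describe the idea informally. Counting energy increments does not suffice, because a tiny test yields a tiny increment. Instead we fix the number of bits in advance and reuse them. Give each vertex $L$ slots, each holding $-1$, $0$ or $1$. Predict $X$ on an edge by $L^{-1/2}$ times the inner product of the labels of its endpoints, and choose the labels that predict best. Suppose the error correlates with a pair of sets. The vertices of these sets can then overwrite one randomly chosen slot with a shared random sign. Between the two sets, this moves the prediction by $L^{-1/2}$ in the right direction. It also erases what the slot knew and creates noise on the edges leaving the sets, but each of these effects costs only $O(1/L)$ per edge touched. The correlation is therefore at most $O(L^{-1/2})$ times the number of edges touched, and the size of the ambient graph never enters.

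Comparing an optimal labelling with local changes is an old device, used for instance in Lov\'asz's decomposition theorem \cite{lovasz}. The perturbation along a random coordinate in Section \ref{spectral-sec} is modelled on the analysis of low-rank semidefinite programs \cite{bm} by Montanari \cite{montanari} and Mei, Misiakiewicz, Montanari and Oliveira \cite{mmmo}. The iteration that passes from one approximation to two is Tao's.

\section{A scale-free formulation}

We begin with the version for graphs. We write $O(Y)$ for a quantity bounded in magnitude by a constant multiple of $Y$, with subscripts indicating what the constant may depend on. For a graph $\Gamma$ let $D$ be the diagonal matrix of degrees, let $\vol(S)$ be the sum of the degrees in $S$, and let $e_\Gamma(S,T)$ be the number of adjacent pairs in $S \times T$. The adjacency matrix of a weighted graph $G$ is ${\bf A}_G$.

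\begin{theorem}[Regularity at all scales, graph-theoretic version]\label{graph}
Let $\Gamma$ be a finite graph on a vertex set $V$ with no isolated vertices, let $G$ be a spanning subgraph, and let $0<\delta\leq 1$. Then there are a partition $V = V_1 \cup \ldots \cup V_K$ with $K \leq 2^{O(\delta^{-2})}$ and numbers $d_{ab}=d_{ba} \in [0,1]$ with the following property. If $G'$ is obtained by giving the weight $d_{ab}$ to each edge of $\Gamma$ between $V_a$ and $V_b$, then
$$ \| D^{-1/2}({\bf A}_G - {\bf A}_{G'})D^{-1/2} \| \leq \delta $$
in spectral norm. In particular, for all $S,T \subseteq V$,
$$ \Bigl| e_G(S,T) - \sum_{a,b} d_{ab}\, e_\Gamma(S \cap V_a, T \cap V_b) \Bigr| \leq \delta \sqrt{\vol(S)\vol(T)}. $$
\end{theorem}

\begin{remark}
There is no assumption on the density, degrees or expansion of $\Gamma$, and there is no exceptional set. Tao's theorem gives the last estimate with $\delta \vol(V)$ on the right, which determines only those features of $G$ that involve a positive proportion of the host. Theorem \ref{graph} determines, to within $\delta$, the ratio $e_G(S,S)/\vol(S)$ for every non-empty $S$ and every eigenvalue of $D^{-1/2}{\bf A}_GD^{-1/2}$.
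\end{remark}

Now fix a probability space $(\Omega,\B_{\max},\P)$ and a finite non-empty family $(\B_{i,\max})_{i \in I}$ of sub-$\sigma$-algebras, and put $k := |I|$. As in \cite{tao}, the \emph{complexity} $\complexity(\B)$ of a finite $\sigma$-algebra is the least number of events that generate it. A random variable with at most $2^n$ values generates a $\sigma$-algebra of complexity at most $n$. Given events $A_i \in \B_{i,\max}$, we write
$$ A_\cap := \bigcap_{i \in I} A_i, \qquad A_\cup := \bigcup_{i \in I} A_i. $$

\begin{theorem}[Regularity at all scales, probabilistic version]\label{main}
Let $X$ be a random variable with $\|X\|_2 \leq 1$, taking values in a closed interval $J \subseteq \R$ (possibly $J=\R$). Let $0<\eps\leq 1$, $m \geq 0$ and $F:[0,\infty) \to [1,\infty)$, and put $Q(M) := 16F(M)^2$. Then there are a number $M \geq m$, finite $\sigma$-algebras $\B_i \subseteq \B'_i \subseteq \B_{i,\max}$, and a $J$-valued, $\bigvee_i \B'_i$-measurable random variable $X'$ such that the following hold, where $Z := \E(X|\bigvee_i \B_i)$ and $Z' := \E(X|\bigvee_i \B'_i)$.
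\begin{itemize}
\item (Bounds) The number $M$ is obtained from $m$ by at most $\lfloor 1/\eps^2\rfloor$ applications of the map $M \mapsto M+Q(M)$. For all $i$ we have $\complexity(\B_i) \leq M$ and $\complexity(\B'_i) \leq M+Q(M)$.
\item (Closeness) We have
\begin{equation}\label{close}
\|Z'-Z\|_2 \leq \eps, \qquad \|X'-Z'\|_2 \leq 2\eps.
\end{equation}
\item (Absolute accuracy) For all events $A_i \in \B_{i,\max}$,
\begin{equation}\label{absolute}
|\E((X-Z')1_{A_\cap})| \leq \frac{1}{F(M)}.
\end{equation}
\item (Accuracy at all scales) For all events $A_i \in \B_{i,\max}$,
\begin{equation}\label{relative}
|\E((X-X')1_{A_\cap})| \leq \frac{1}{F(M)}\, \E\bigl((1+|X-Z|^2)1_{A_\cup}\bigr).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Deleting the assertions about $X'$ leaves \cite[Theorem 2.11]{tao}. The proof there iterates $M \mapsto M+F(M)^2/\eps^2+1$ the same number of times, and, as here, the bounds do not depend on $|I|$. The right-hand side of \eqref{relative} never exceeds $2/F(M)$, and when $|X| \leq 1$ it is at most $5\P(A_\cup)/F(M)$.
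\end{remark}

For bounded $X$ we can test against arbitrary functions.

\begin{theorem}[Regularity at all scales, H\"older version]\label{holder}
Suppose that $J \subseteq [-1,1]$. Let $\vec p = (p_i)_{i \in I}$ satisfy $1<p_i<\infty$ and $\sum_i 1/p_i = 1$, and put $p := \max_i p_i$. Then Theorem \ref{main} holds with
$$ Q(M) = O_{\vec p}\bigl(F(M)^p \log(2/\eps)\bigr) $$
and with \eqref{relative} replaced by
\begin{equation}\label{holder-est}
\Bigl|\E\Bigl((X-X')\prod_{i \in I} f_i\Bigr)\Bigr| \leq \frac{1}{F(M)} \prod_{i \in I}\|f_i\|_{p_i} \quad \hbox{for all } f_i \in L^{p_i}(\B_{i,\max}).
\end{equation}
\end{theorem}

\begin{remark}\label{condexp}
If the $\B_{i,\max}$ are independent, then $\E(\prod_i f_i|\bigvee_i\B'_i) = \prod_i \E(f_i|\B'_i)$. Since
$$X-Z' = (X-X') - \E\Bigl(X-X'\Big|\bigvee_i \B'_i\Bigr),$$
the estimate \eqref{holder-est} then holds for $Z'$ as well, with an extra factor of $2$. In general a conditional expectation can be dominated, on each atom, by a part of the space far larger than the one being tested. We do not know whether the $\B'_i$ can always be chosen so that $X'=Z'$.
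\end{remark}

We prove Theorem \ref{main} in Section \ref{main-sec} and Theorem \ref{holder} in Sections \ref{holder-sec} and \ref{spectral-sec}, and we discuss sharpness in Section \ref{sharp-sec}. First we deduce the version for graphs.

\begin{proof}[Proof of Theorem \ref{graph} assuming Theorem \ref{holder}]
Let $\Omega$ be the set of ordered pairs $(x_1,x_2)$ that are adjacent in $\Gamma$, with the uniform measure. Let $\B_{i,\max}$ be generated by $x_i$ for $i=1,2$, and let $X$ be the indicator of $G$. Apply Theorem \ref{holder} with $J=[0,1]$, $p_1=p_2=2$, $\eps=1$, $m=0$ and $F \equiv 1/\delta$. Each $\B'_i$ corresponds to a partition of $V$ into $2^{O(\delta^{-2})}$ cells; let $V_1,\ldots,V_K$ be the common refinement. Then $X'$ takes a constant value $d'_{ab} \in [0,1]$ on the edges from $V_a$ to $V_b$. (Put $d'_{ab}:=0$ if there are none.)

Let ${\bf W}$ be the matrix equal to $X'$ on $\Omega$ and to zero elsewhere. Multiplying \eqref{holder-est} by $|\Omega|$ gives
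$$ |f^T({\bf A}_G-{\bf W})g| \leq \delta (f^TDf)^{1/2}(g^TDg)^{1/2} $$
for all $f,g \in \R^V$. The same bound holds for ${\bf W}^T$, and hence for $({\bf W}+{\bf W}^T)/2$. So we may take $d_{ab} := (d'_{ab}+d'_{ba})/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main-sec}

Both theorems reduce to the construction of a single approximation, starting from a given one.

\begin{proposition}[Weak regularity at all scales]\label{weak}
Let $X,Z \in L^2(\B_{\max})$ take values in $J$, and let $0<\delta,\eps\leq 1$. Then there are finite $\sigma$-algebras $\C_i \subseteq \B_{i,\max}$ and a $J$-valued random variable $X'$, measurable in the $\sigma$-algebra generated by $Z$ and the $\C_i$, such that
\begin{equation}\label{noworse}
\|X-X'\|_2^2 \leq \|X-Z\|_2^2+\eps^2
\end{equation}
and such that whichever we choose of the following holds.
\begin{itemize}
\item[(a)] We have $\complexity(\C_i) \leq 15\delta^{-2}$, and for all $A_i \in \B_{i,\max}$,
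$$|\E((X-X')1_{A_\cap})| \leq \delta\, \E((1+|X-Z|^2)1_{A_\cup}).$$
\item[(b)] With $J$ and $\vec p$ as in Theorem \ref{holder}, we have $\complexity(\C_i) = O_{\vec p}(\delta^{-p}\log(2/\eps))$, and for all $f_i \in L^{p_i}(\B_{i,\max})$,
$$\Bigl|\E\Bigl((X-X')\prod_i f_i\Bigr)\Bigr| \leq \delta \prod_i \|f_i\|_{p_i}.$$
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{holder} assuming Proposition \ref{weak}]
Call $\|\E(X|\B)\|_2^2 \in [0,1]$ the \emph{energy} of $\B$. We run the following algorithm.
\begin{itemize}
\item Step 0. Let each $\B_i$ be trivial, and let $M := m$.
\item Step 1. Apply Proposition \ref{weak} with $Z := \E(X|\bigvee_i\B_i)$ and $\delta := 1/F(M)$, using (a) for Theorem \ref{main} and (b) for Theorem \ref{holder}. Put $\B'_i := \B_i \vee \C_i$.
\item Step 2. As long as \eqref{absolute} fails for some $(A_i)$, adjoin $A_i$ to $\B'_i$ for each $i$ and update $Z'$.
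\item Step 3. If $\|Z'-Z\|_2 \leq \eps$, halt. Otherwise replace $\B_i$ by $\B'_i$ and $M$ by $M+Q(M)$, and return to Step 1.
\end{itemize}
By Cauchy--Schwarz and Pythagoras, each adjunction in Step 2 raises the energy of $\bigvee_i\B'_i$ by more than $F(M)^{-2}$ (this is \cite[Lemma 3.3]{tao}). So there are at most $F(M)^2$ of them, and Steps 1 and 2 together add at most $Q(M)$ generators to each $\B_i$. Each return to Step 1 raises the energy of $\bigvee_i\B_i$ by more than $\eps^2$, so there are at most $\lfloor 1/\eps^2\rfloor$ returns.

When the algorithm halts, only the second part of \eqref{close} remains to be checked. Since $X'$ and $Z$ are both $\bigvee_i\B'_i$-measurable, Pythagoras and \eqref{noworse} give
\begin{align*}
\|X'-Z'\|_2^2 &= \|X-X'\|_2^2-\|X-Z'\|_2^2 \\
&\leq \eps^2+\|X-Z\|_2^2-\|X-Z'\|_2^2 = \eps^2+\|Z'-Z\|_2^2 \leq 2\eps^2. \qedhere
\end{align*}
\end{proof}

To prove Proposition \ref{weak} we need two tools. The first keeps the approximation inside $J$ by truncation, as in \cite{ttv}, and measures its error by the corresponding matching loss \cite{ahw}. Let $\psi(z)$ be the point of $J$ nearest to $z \in \R$, and for $x \in J$ put
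$$ \ell(x,z) := (z-x)^2-(z-\psi(z))^2. $$
When $J=\R$ this is the squared error. Write $r := x-\psi(z)$. The point $\psi(z)$ lies between $x$ and $z$, and the derivative $\partial_z\ell(x,z) = -2r$ is non-decreasing and $2$-Lipschitz in $z$. Hence
\begin{gather}
r^2 \leq \ell(x,z) \leq (x-z)^2, \label{l1}\\
-2r\Delta \leq \ell(x,z+\Delta)-\ell(x,z) \leq -2r\Delta+\Delta^2 \qquad (\Delta \in \R). \label{l2}
\end{gather}
Take $\Delta = z'-z$. The first inequality of \eqref{l2}, and the second with $x=\psi(z)$, give respectively
\begin{gather}
2r(z-z') \leq \ell(x,z'), \label{l3}\\
\ell(\psi(z),z') \leq (z-z')^2. \label{l4}
\end{gather}

The second tool replaces an exact minimizer, which need not exist when $\Omega$ is infinite. It is a special case of the Borwein--Preiss variational principle \cite{bp}, and we include the proof. Let $\Lambda$ be a non-empty compact subset of a Euclidean space, and let $h_i \in L^2(\B_{i,\max})$ be weights with $h_i \geq 1$; until Section \ref{spectral-sec} we take $h_i \equiv 1$. A \emph{labelling} is a tuple $c=(c_i)_{i \in I}$, where $c_i:\Omega \to \Lambda$ is $\B_{i,\max}$-measurable. The labellings form a closed bounded subset of the Hilbert space with norm $\|c\|^2 := \sum_i \E(h_i^2|c_i|^2)$. We write $\Av$ for an average over finitely many auxiliary choices.

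\begin{lemma}[Near-minimizers]\label{var}
Let $\Phi \geq 0$ be a continuous function on labellings, and let $\kappa>0$. Then there is a labelling $c$ such that
\begin{equation}\label{v1}
\Phi(c) \leq \Phi(c')+\kappa\sum_i \E(h_i^2 1_{c'_i \neq c_i})
\end{equation}
for every labelling $c'$, and
\begin{equation}\label{v2}
\Phi(c) \leq \Av \Phi(c')+\kappa \Av \|c'-c\|^2
\end{equation}
for every finite family of labellings $c'$ with $\Av c' = c$.
\end{lemma}

\begin{proof}
Put $\kappa' := \kappa/(1+\operatorname{diam}(\Lambda)^2)$ and $\Phi_1 := \Phi$. For $n \geq 1$, choose $c^{(n)}$ with $\Phi_n(c^{(n)}) \leq \inf \Phi_n+\kappa'8^{-n}$, and put $\Phi_{n+1} := \Phi_n+\kappa'2^{-n}\|\cdot-c^{(n)}\|^2$. Then
$$ \Phi_{n+1}(c^{(n+1)}) \leq \Phi_n(c^{(n)})+\kappa'8^{-n-1} \leq \Phi_n(c^{(n+1)})+2\kappa'8^{-n}, $$
so $\|c^{(n+1)}-c^{(n)}\|^2 \leq 2\cdot 4^{-n}$. Thus $c^{(n)}$ converges to a labelling $c$. The $\Phi_n$ converge uniformly, so $c$ minimizes their limit. Up to an additive constant this limit is $\Phi+\kappa'\|\cdot-w\|^2$, where $w := \sum_{n \geq 1}2^{-n}c^{(n)}$.

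Each $w_i$ takes values in the convex hull of $\Lambda$. Hence $|c'_i-w_i|^2-|c_i-w_i|^2 \leq \operatorname{diam}(\Lambda)^2 1_{c'_i \neq c_i}$, which gives \eqref{v1}. If $\Av c'=c$, then $\Av\|c'-w\|^2 = \|c-w\|^2+\Av\|c'-c\|^2$, which gives \eqref{v2}.
\end{proof}

Each $\Phi$ that we use will be continuous by the dominated convergence theorem.

\begin{proof}[Proof of Proposition \ref{weak}(a)]
Let $L := \lceil 25/(4\delta^2)\rceil$, $\eta := L^{-1/2}$ and $\Lambda := \{-1,0,1\}^L$. For a labelling $c$ put
$$ z_c := Z+\eta\sum_{j=1}^L \prod_{i \in I} c_{i,j}, \qquad \Phi(c) := \E\,\ell(X,z_c). $$
Take $c$ from Lemma \ref{var}, with $\kappa k \leq \min(\eps^2,\eta^2)$. Put $X' := \psi(z_c)$ and $R := X-X'$, and let $\C_i$ be generated by $c_i$. Then $\complexity(\C_i) \leq 2L \leq 15\delta^{-2}$. Applying \eqref{v1} with $c'=0$, together with \eqref{l1}, gives \eqref{noworse}.

Fix events $A_i \in \B_{i,\max}$, and let $\tau \in \{-1,1\}$ be the sign of $\E(R1_{A_\cap})$. Choose $j \in \{1,\ldots,L\}$ uniformly. Independently choose $\xi \in \{-1,1\}^I$ uniformly subject to $\prod_i \xi_i = \tau$. Let $c'$ be obtained from $c$ by replacing $c_{i,j}$ with $\xi_i$ on $A_i$, for every $i$. The change $\Delta := z_{c'}-z_c$ vanishes outside $A_\cup$, and $|\Delta| \leq 2\eta$.

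At a point of $A_\cap$, the new $j$-th product equals $\tau$. At any other point of $A_\cup$, it is a fixed multiple of $\prod_{i \in S}\xi_i$ for a non-empty proper subset $S$ of $I$, and so averages to zero over $\xi$. The old $j$-th term of $z_c$ averages over $j$ to $(z_c-Z)/L$. Therefore
$$ \Av\Delta = \eta\tau 1_{A_\cap}-\eta^2(z_c-Z)1_{A_\cup}. $$
By \eqref{v1} and \eqref{l2},
$$ -\eta^2\P(A_\cup) \leq \Av\Phi(c')-\Phi(c) \leq -2\E(R\Av\Delta)+4\eta^2\P(A_\cup). $$
By \eqref{l3} and \eqref{l1} we have $2R(z_c-Z) \leq |X-Z|^2$ pointwise. Combining these facts,
$$ 2\eta|\E(R1_{A_\cap})| \leq \eta^2\,\E\bigl((5+|X-Z|^2)1_{A_\cup}\bigr). $$
Since $5\eta/2 \leq \delta$, the claim follows.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The H\"older variant}\label{holder-sec}

In this section we prove Proposition \ref{weak}(b) when $p>2$. This covers every case except $k=2$, $p_1=p_2=2$. To obtain the right power of $\delta$ we need a better estimate for events of very different sizes. We get it by letting the smallest event write a large number into its slot.

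We will use the fact that, for $\gamma \geq 1$,
\begin{equation}\label{lattice}
|\{u \in \Z^L: |u|^2 \leq \gamma^2L\}| \leq e^L\Bigl(\sum_{n \in \Z}e^{-n^2/\gamma^2}\Bigr)^L \leq (8\gamma)^L.
\end{equation}

\begin{lemma}[Unbalanced tests]\label{unbalanced}
Let $k \geq 2$ and $J \subseteq [-1,1]$, let $L \geq 1$ be an integer, and put $\eta := L^{-1/2}$. Then there are $\C_i$ of complexity $O(L)$ and $X'$ as in Proposition \ref{weak}, obeying \eqref{noworse}, such that for all $A_i \in \B_{i,\max}$,
\begin{equation}\label{restricted}
|\E((X-X')1_{A_\cap})| = O_k\bigl(\min(v_-,\eta\sqrt{v_-v_+})\bigr),
\end{equation}
where $v_- := \min_i\P(A_i)$ and $v_+ := \max_i\P(A_i)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of pairs $(u,s)$ with $u \in \Z^L$, $|u|^2 \leq 6L$ and $s \in \{-1,0,1\}^L$. By \eqref{lattice}, $|\Lambda| \leq 2^{O(L)}$. For a labelling $c_i=(u_i,s_i)$ put
$$ T_j := \sum_{i \in I}u_{i,j}\prod_{l \neq i}s_{l,j}, \qquad z_c := Z+\eta\sum_{j=1}^L T_j, $$
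$$ \Phi(c) := \E\,\ell(X,z_c)+\eta^2\sum_{i \in I}\E|u_i|^2. $$
Take $c$ from Lemma \ref{var} with $\kappa k \leq \min(\eps^2,\eta^2)$, and define $X'$, $R$ and $\C_i$ as before. Comparison with $c'=0$ again gives \eqref{noworse}.

We first show that $|u_i|^2 \leq 5L$ almost surely. Let $U$ be the event $|u_i|^2>5L$, and let $c'$ be obtained by setting $c_i$ to zero on $U$. Each summand of $T_j$ contains a factor from $c_i$, so $z_{c'}=Z$ on $U$. As $\ell(X,Z) \leq 4$, \eqref{v1} gives
$$\eta^2\E(|u_i|^21_U) \leq (4+\kappa)\P(U) \leq 5\P(U).$$
This forces $\P(U)=0$.

Now fix the $A_i$. The bound $2v_-$ is trivial, and it implies \eqref{restricted} unless $0<v_+ \leq Lv_-$. In that case put $t := \lfloor\sqrt{v_+/v_-}\rfloor$, so that $1 \leq t \leq \sqrt L$, and choose $i_0$ with $\P(A_{i_0})=v_-$. Choose $\tau$, $j$ and $\xi$ as in the previous proof. Form $c'$ by replacing $(u_{i,j},s_{i,j})$ on $A_i$ with $(t\xi_i,0)$ if $i=i_0$, and with $(0,\xi_i)$ otherwise. This is a labelling, since $5L+t^2 \leq 6L$.

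Each summand of the new $T_j$ contains exactly one factor from each $c'_i$. So the new $T_j$ equals $t\tau$ on $A_\cap$, and averages to zero over $\xi$ elsewhere on $A_\cup$. Thus $\Delta := z_{c'}-z_c$ satisfies
$$ \Av\Delta = \eta t\tau1_{A_\cap}-\eta^2(z_c-Z)1_{A_\cup}. $$
Also $|\Delta| \leq \eta(t1_{A_{i_0}}+2\sum_i|u_{i,j}|)1_{A_\cup}$. Since $\Av u_{i,j}^2 \leq 5$, it follows that
$$ \Av\Delta^2 \leq \eta^2(2t^21_{A_{i_0}}+40k^21_{A_\cup}). $$
The second term of $\Phi$ increases by at most $\eta^2t^2v_-$. Using \eqref{v1}, \eqref{l2} and \eqref{l3} as before, we obtain
$$ 2\eta t|\E(R1_{A_\cap})| \leq \eta^2\bigl(3t^2v_-+(40k^2+5)\P(A_\cup)\bigr). $$
Since $\P(A_\cup) \leq kv_+$, our choice of $t$ gives \eqref{restricted}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}(b) for $p>2$]
Take $X'$ from Lemma \ref{unbalanced}, and put $R := X-X'$. We pass from events to functions by a standard interpolation argument. Implied constants may depend on $\vec p$. Splitting each $f_i$ into positive and negative parts, we may assume $f_i \geq 0$.

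Let $f_i^*$ be the decreasing rearrangement of $f_i$. Put $\alpha_{i,n} := f_i^*(2^{-n-1})$ for $n \geq 0$, and $\alpha_{i,-1} := 0$. Then $f_i = \sum_{n \geq 0}f_{i,n}$ almost surely, where $f_{i,n} := f_i1_{\alpha_{i,n-1}<f_i \leq \alpha_{i,n}}$. The function $f_{i,n}$ is bounded by $\alpha_{i,n}$ and supported on an event of probability at most $2^{-n}$. The numbers $\beta_{i,n} := 2^{-n/p_i}\alpha_{i,n}$ satisfy
$$\sum_{n \geq 0}\beta_{i,n}^{p_i} \leq 4\int_0^1 (f_i^*)^{p_i} = 4\|f_i\|_{p_i}^{p_i}.$$

Given indices $(n_i)_{i \in I}$, write $n_i = n-m_i$ with $n := \max_i n_i$, and put $d := \max_i m_i$. Write each $f_{i,n_i}$ as the integral of the indicators of its level sets, and apply \eqref{restricted}, whose right-hand side is monotone in each $\P(A_i)$. Since $\sum_i1/p_i=1$, we get
\begin{align*}
\Bigl|\E\Bigl(R\prod_if_{i,n_i}\Bigr)\Bigr| &= O\Bigl(2^{-n}\min(1,\eta2^{d/2})\prod_i\alpha_{i,n_i}\Bigr)\\
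&= O\Bigl(\min(1,\eta2^{d/2})\,2^{-\sum_im_i/p_i}\prod_i\beta_{i,n-m_i}\Bigr).
\end{align*}
For fixed $(m_i)$, H\"older's inequality bounds $\sum_n\prod_i\beta_{i,n-m_i}$ by $O(\prod_i\|f_i\|_{p_i})$. The sum of $2^{-\sum_im_i/p_i}$ over all non-negative $(m_i)$ with maximum $d$ is $O(2^{-d/p})$. Finally, since $p>2$,
\begin{equation}\label{dsum}
\sum_{d \geq 0}\min(1,\eta2^{d/2})2^{-d/p} = O(\eta^{2/p}) = O(L^{-1/p}).
\end{equation}
Hence $|\E(R\prod_if_i)| = O(L^{-1/p}\prod_i\|f_i\|_{p_i})$, and it suffices to take $L$ to be a large multiple of $\delta^{-p}$.
\end{proof}

\section{The spectral case}\label{spectral-sec}

It remains to treat $I=\{1,2\}$ and $p_1=p_2=2$. Here the sum \eqref{dsum} loses a logarithm, as the passage from discrepancy to eigenvalues generally does \cite{bl}. We avoid this loss by first allowing real labels, which can be perturbed infinitesimally. We then round the labels, and treat the rounding error as a new and smaller function to be approximated.

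For a bounded random variable $Y$, define
$$ \|Y\|_{\op} := \sup|\E(Yf_1f_2)|, \qquad \|Y\|_* := \sup\bigl(\E(Y^2|f_1f_2|)\bigr)^{1/2} = \|Y^2\|_{\op}^{1/2}. $$
The suprema are over bounded $\B_{i,\max}$-measurable $f_i$ with $\|f_i\|_2 \leq 1$; by density the boundedness of the $f_i$ is immaterial. Both expressions are seminorms, and $\|\cdot\|_{\op}$ is monotone on non-negative functions. Taking $f_1=f_2=1$ and using Cauchy--Schwarz, respectively, we have
\begin{equation}\label{star1}
\|Y\|_2 \leq \|Y\|_*, \qquad \|Y\|_{\op} \leq \|Y\|_*.
\end{equation}
Since $\E(Y^2|f_1f_2|) \leq \|Y^2f_1\|_2\|f_2\|_2$, and symmetrically, we also have
\begin{equation}\label{star2}
\|Y\|_*^4 \leq \|\E(Y^4|\B_{i,\max})\|_\infty \quad \hbox{for each of } i=1,2.
\end{equation}
The point of \eqref{star2} is that control on just one side is enough.

\begin{lemma}[Real labels]\label{real}
Let $X$ take values in $J \subseteq [-1,1]$, let $Z$ be a bounded real random variable, and suppose that $\|\ell(X,Z)\|_{\op} \leq \sigma^2$ for some $\sigma>0$. Let $L \geq 1$ be an integer. Then there are $\B_{i,\max}$-measurable $a_i:\Omega \to \R^L$ with $|a_i|^2 \leq \sigma\sqrt L$ such that $X^* := \psi(Z+a_1\cdot a_2)$ obeys
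$$ \|X-X^*\|_{\op} \leq 14\sigma/\sqrt L, \qquad \|X-X^*\|_2 \leq 4\sigma. $$
If $\ell(X,Z) \leq \sigma^2$ pointwise, then for any given $\theta>0$ we can also ensure that $\|X-X^*\|_2^2 \leq \E\,\ell(X,Z)+\theta^2$.
\end{lemma}

\begin{proof}
Put $W := 1+\sigma^{-2}\ell(X,Z)$. We first find weights $h_i \geq 1$, as in the Schur test, with
\begin{equation}\label{schur}
\E(Wh_2|\B_{1,\max}) \leq 3h_1, \qquad \E(Wh_1|\B_{2,\max}) \leq 3h_2
\end{equation}
and $\|h_1\|_2^2+\|h_2\|_2^2 \leq 18$. If $\ell(X,Z) \leq \sigma^2$ pointwise, we take $h_i \equiv 1$. Otherwise, note that the operator
$$T(f_1,f_2) := (\E(Wf_2|\B_{1,\max}),\E(Wf_1|\B_{2,\max}))$$
on $L^2(\B_{1,\max})\oplus L^2(\B_{2,\max})$ preserves positivity and has norm at most $2$. So we may take $(h_1,h_2) := \sum_{n \geq 0}3^{-n}T^n(1,1)$.

Let $\lambda := 4\sigma/\sqrt L$, let $\Lambda$ be the ball $\{a \in \R^L: |a|^2 \leq 4\sigma\sqrt L\}$, and put
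$$ \Phi(a) := \E\bigl(h_1h_2\,\ell(X,Z+a_1\cdot a_2)\bigr)+\lambda\sum_{i=1}^2\E(h_i^2|a_i|^2). $$
Take $a$ from Lemma \ref{var} with these weights and with $18\kappa \leq \min(\sigma^2,\lambda,\theta^2)$, omitting $\theta$ if none is given. Put $R := X-X^*$. Comparison with the zero labelling gives
$$ \|R\|_2^2 \leq \Phi(a) \leq \E(h_1h_2\,\ell(X,Z))+18\kappa. $$
Since $\E(h_1h_2\,\ell(X,Z)) \leq \sigma^2\|h_1\|_2\|h_2\|_2 \leq 9\sigma^2$, both $L^2$ estimates follow.

Next, let $U$ be the event $|a_1|^2>\sigma\sqrt L$, and set $a_1$ to zero on $U$. By \eqref{v1} and \eqref{schur},
$$ \lambda\E(h_1^2|a_1|^21_U) \leq \E(h_1h_2\,\ell(X,Z)1_U)+\kappa\E(h_1^21_U) \leq 4\sigma^2\E(h_1^21_U). $$
As $\lambda|a_1|^2>4\sigma^2$ on $U$, we have $\P(U)=0$. The same argument applies to $a_2$.

Finally, let $f_i$ be bounded and $\B_{i,\max}$-measurable, with $\|f_i\|_2 \leq 1$. Choose $j \in \{1,\ldots,L\}$ and $\xi \in \{-1,1\}$ uniformly and independently, and form $a'$ by adding $t\xi f_i/h_i$ to $a_{i,j}$ for $i=1,2$. For small $t>0$ this is a labelling, by the previous paragraph, and $\Av a'=a$. The change in $a_1\cdot a_2$ is
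$$ \Delta = t\xi\Bigl(\frac{f_1a_{2,j}}{h_1}+\frac{f_2a_{1,j}}{h_2}\Bigr)+t^2\frac{f_1f_2}{h_1h_2}. $$
Thus $h_1h_2\Av\Delta = t^2f_1f_2$. Since $\Av a_{i,j}^2 \leq \sigma/\sqrt L$, we also have
$$ h_1h_2\Av\Delta^2 \leq \frac{2\sigma t^2}{\sqrt L}\Bigl(f_1^2\frac{h_2}{h_1}+f_2^2\frac{h_1}{h_2}\Bigr)+t^4f_1^2f_2^2. $$
By \eqref{schur} and $W \geq 1$, each of $f_1^2h_2/h_1$ and $f_2^2h_1/h_2$ has expectation at most $3$. Moreover $\|a'-a\|^2 \leq 2t^2$, so the second term of $\Phi$ increases on average by at most $2\lambda t^2$. Now \eqref{v2} and \eqref{l2} give
$$ 0 \leq -2t^2\E(Rf_1f_2)+t^2\Bigl(\frac{12\sigma}{\sqrt L}+2\lambda+2\kappa\Bigr)+t^4\E(f_1^2f_2^2). $$
Dividing by $2t^2$ and letting $t \to 0$, we get $\E(Rf_1f_2) \leq 6\sigma/\sqrt L+2\lambda = 14\sigma/\sqrt L$. Replacing $f_1$ by $-f_1$ completes the proof.
\end{proof}

\begin{lemma}[Rounding]\label{round}
Let $a_i:\Omega \to \R^L$ be $\B_{i,\max}$-measurable with $|a_i|^2 \leq \sigma\sqrt L$, and let $0<\theta\leq 1$. Then there are $\B_{i,\max}$-measurable $b_i:\Omega \to \R^L$, each taking at most $(16/\theta)^L$ values, such that
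$$\|a_1\cdot a_2-b_1\cdot b_2\|_* \leq 4\theta\sigma.$$
\end{lemma}

\begin{proof}
Put $\rho := \theta\sigma^{1/2}L^{-1/4}$. We obtain $b_i$ by rounding each coordinate of $a_i$ up or down to $\rho\Z$. Then $|b_i| \leq |a_i|+\rho\sqrt L \leq 2\sigma^{1/2}L^{1/4} = (2/\theta)\rho\sqrt L$, so the number of values is bounded by \eqref{lattice}.

To choose the roundings, let $v$ be any bounded $\R^L$-valued random variable. For $e \in \{0,1\}^L$ put $b^e := \rho\lfloor a_i/\rho\rfloor+\rho e$. Let $\pi_e$ be the probability of obtaining $b^e$ when the coordinates of $a_i$ are rounded independently and without bias. The rounding errors are independent, have mean zero and are at most $\rho$ in magnitude, so pointwise
$$\sum_e\pi_e((b^e-a_i)\cdot v)^4 \leq 3\rho^4|v|^4.$$
The $\pi_e$ are $\B_{i,\max}$-measurable. Taking conditional expectations, we see that almost surely some $e$ satisfies
$$ \E\bigl(((b^e-a_i)\cdot v)^4\big|\B_{i,\max}\bigr) \leq 3\rho^4\sup|v|^4. $$
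Let $b_i := b^e$ for the first such $e$. This choice is $\B_{i,\max}$-measurable, so \eqref{star2} gives $\|(b_i-a_i)\cdot v\|_* \leq 3^{1/4}\rho\sup|v|$.

Apply this first with $i=1$ and $v=a_2$, and then with $i=2$ and $v=b_1$. Since
$$a_1\cdot a_2-b_1\cdot b_2 = (a_1-b_1)\cdot a_2+b_1\cdot(a_2-b_2),$$
the total error is at most $3^{1/4}(1+2)\theta\sigma \leq 4\theta\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}(b) for $p=2$]
Let $\theta \leq 1/16$ be a small constant multiple of $\eps^2$, and let $n$ be the least integer with $45\cdot 2^{-n/2} \leq \delta$. Put $L_r := 2^{n-r}$ and $\sigma_r := 2(4\theta)^r \leq 2\cdot4^{-r}$. We construct $J$-valued $X_r$ and bounded $Z_r$, for $0 \leq r \leq n+1$, with
\begin{equation}\label{invariant}
\|\ell(X_r,Z_r)\|_{\op} \leq \sigma_r^2.
\end{equation}
We start with $X_0 := X$ and $Z_0 := Z$, for which $\ell(X_0,Z_0) \leq 4 = \sigma_0^2$ pointwise. Given $X_r$ and $Z_r$ with $r \leq n$, apply Lemmas \ref{real} and \ref{round} with $\sigma_r$ and $L_r$, and put
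$$ X_{r+1} := \psi(Z_r+a_1\cdot a_2), \qquad Z_{r+1} := Z_r+b_1\cdot b_2. $$
By \eqref{l4}, $\ell(X_{r+1},Z_{r+1}) \leq (a_1\cdot a_2-b_1\cdot b_2)^2$. So \eqref{invariant} holds at stage $r+1$.

Let $X' := \psi(Z_{n+1})$, and let $\C_i$ be generated by the variables $b_i$ from all the stages. Then $X'$ is measurable in $Z$ and the $\C_i$, and
$$\complexity(\C_i) = O\Bigl(\sum_{r=0}^nL_r\log(1/\theta)\Bigr) = O(\delta^{-2}\log(2/\eps)).$$
By \eqref{l1} and \eqref{invariant}, $\|X_{n+1}-X'\|_* \leq \sigma_{n+1}$. Telescoping and using \eqref{star1}, we obtain
$$ \|X-X'\|_{\op} \leq \sum_{r=0}^n\frac{14\sigma_r}{\sqrt{L_r}}+\sigma_{n+1} \leq 2^{-n/2}\Bigl(28\sum_{r \geq 0}2^{-3r/2}+1\Bigr) \leq \delta. $$
Similarly, using the last assertion of Lemma \ref{real} at stage $0$,
$$ \|X-X'\|_2 \leq (\|X-Z\|_2^2+\theta^2)^{1/2}+4\sum_{r \geq 1}\sigma_r \leq \|X-Z\|_2+O(\theta). $$
As $\|X-Z\|_2 \leq 2$, our choice of $\theta$ gives \eqref{noworse}.
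\end{proof}

This completes the proofs of Theorems \ref{holder} and \ref{graph}.

\section{Sharpness}\label{sharp-sec}

Conlon and Fox \cite{cf} showed that a weakly $\delta$-regular partition of a dense graph may need $2^{\Omega(\delta^{-2})}$ cells. So the power $F(M)^2$ in Theorem \ref{main} is already needed for \eqref{absolute}. For Theorem \ref{holder} we use the index function from communication complexity.

Let $k \geq 2$ and $N \geq 13$. Let $\Omega_N := \{1,\ldots,N\}\times\{-1,1\}^N$ carry the uniform measure, and put $X(x,y) := y_x$. Fix $i_0 \in I$. Let $\B_{i_0,\max}$ be generated by $y$, and let every other $\B_{i,\max}$ be generated by $x$.

\begin{proposition}[Lower bound]\label{lower}
Let $\B' \subseteq \B_{i_0,\max}$ have complexity at most $N/10$, and let $X'$ be measurable in $x$ and $\B'$. Then $\E|X-X'| \geq 1/8$. Moreover, for any exponents $p_i \in [1,\infty]$ with $\sum_i1/p_i=1$, there are non-zero $\B_{i,\max}$-measurable $f_i$ such that
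$$ \E\Bigl((X-X')\prod_if_i\Bigr) \geq \frac18N^{-1/p_{i_0}}\prod_i\|f_i\|_{p_i}. $$
\end{proposition}

\begin{proof}
Use the convention $\operatorname{sgn}0=1$. As $y$ varies, the vector $(\operatorname{sgn}X'(x,y))_{x=1}^N$ takes at most $2^{N/10}$ values. By Hoeffding's inequality, $y$ lies within Hamming distance $N/4$ of one of them with probability at most $2^{N/10}e^{-N/8} \leq 1/2$. Wherever $X$ and $X'$ differ in sign, $|X-X'| \geq 1$. Hence $\E|X-X'| \geq 1/8$.

Choose $x_0$ with $\E(|X-X'|1_{x=x_0}) \geq 1/(8N)$. Take $f_{i_0} := \operatorname{sgn}(y_{x_0}-X'(x_0,y))$, and $f_i := 1_{x=x_0}$ for $i \neq i_0$. Then $\prod_i\|f_i\|_{p_i} = N^{-1+1/p_{i_0}}$, and the claim follows.
\end{proof}

Choose $i_0$ with $p_{i_0}=p$, and take $N$ just below $(8\delta)^{-p}$. We see that accuracy $\delta$ in \eqref{holder-est} requires complexity at least a constant multiple of $\delta^{-p}$. So the power of $F(M)$ in Theorem \ref{holder} is optimal for every $\vec p$. Taking $p_{i_0}=\infty$ shows that the theorem fails as soon as one exponent is infinite. Taking $k=2$ and $p_1=p_2=2$, and viewing $\Omega_N$ as the edge set of a complete bipartite graph, shows that the bound $2^{O(\delta^{-2})}$ in Theorem \ref{graph} is optimal up to the implied constant.

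\begin{remark}
The closeness of the coarse and fine approximations cannot also hold at all scales. Let $k=2$ and $p_1=p_2=2$. Let $\Omega$ be the disjoint union of the $\Omega_N$ for $N \geq 13$, with $\P(\Omega_N)=2^{12-N}$ and with $N$ measurable in both $\sigma$-algebras. Take $F(M) := 16\sqrt{10M+14}$, let $M$, $Z$, $X'$ be as in Theorem \ref{holder}, and put $N := \lceil10M\rceil+13$.

Proposition \ref{lower} gives $\E(|X-Z|\mid\Omega_N) \geq 1/8$. On the other hand, apply \eqref{holder-est} to the tests in its proof, extended by zero outside $\Omega_N$, and sum over $x_0$. This gives $\E(|X-X'|\mid\Omega_N) \leq \sqrt N/F(M) \leq 1/16$. Hence $\E(|X'-Z|\mid\Omega_N) \geq 1/16$, however small $\eps$ is.
\end{remark}

\begin{thebibliography}{99}

\bibitem{achkrs} N. Alon, A. Coja-Oghlan, H. H\`an, M. Kang, V. R\"odl, M. Schacht, \emph{Quasi-randomness and algorithmic regularity for graphs with general degree distributions}, SIAM J. Comput. 39 (2010), 2336--2362.

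\bibitem{ahw} P. Auer, M. Herbster, M. Warmuth, \emph{Exponentially many local minima for single neurons}, Advances in Neural Information Processing Systems 8 (1995).

\bibitem{behr} M. Bedaywi, S. Emmons, N. Haghtalab, S. Russell, \emph{Computationally efficient collaborative communication via regularity-based coarsening}, arXiv:2608.05327.

\bibitem{bl} Y. Bilu, N. Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica 26 (2006), 495--519.

\bibitem{bv} G. Bodwin, S. Vempala, \emph{A unified view of graph regularity via matrix decompositions}, arXiv:1911.11868.

\bibitem{bp} J. Borwein, D. Preiss, \emph{A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions}, Trans. Amer. Math. Soc. 303 (1987), 517--527.

\bibitem{bm} S. Burer, R. Monteiro, \emph{A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization}, Math. Program. 95 (2003), 329--357.

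\bibitem{cafr} G. Carenini, L. Franchi, \emph{A unified abstract regularity lemma}, arXiv:2606.06192.

\bibitem{cf} D. Conlon, J. Fox, \emph{Bounds for graph regularity and removal lemmas}, Geom. Funct. Anal. 22 (2012), 1191--1256.

\bibitem{dkk} P. Dodos, V. Kanellopoulos, T. Karageorgos, \emph{Szemer\'edi's regularity lemma via martingales}, arXiv:1410.5966.

\bibitem{fl} J. Fox, L. M. Lov\'asz, \emph{A tight lower bound for Szemer\'edi's regularity lemma}, Combinatorica 37 (2017), 911--951.

\bibitem{flz} J. Fox, L. M. Lov\'asz, Y. Zhao, \emph{A fast new algorithm for weak graph regularity}, arXiv:1801.05037.

\bibitem{fk} A. Frieze, R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.

\bibitem{gowers} W. T. Gowers, \emph{Lower bounds of tower type for Szemer\'edi's uniformity lemma}, Geom. Funct. Anal. 7 (1997), 322--337.

\bibitem{lovasz} L. Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. 1 (1966), 237--238.

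\bibitem{mmmo} S. Mei, T. Misiakiewicz, A. Montanari, R. Oliveira, \emph{Solving SDPs for synchronization and MaxCut problems via the Grothendieck inequality}, arXiv:1703.08729.

\bibitem{montanari} A. Montanari, \emph{A Grothendieck-type inequality for local maxima}, arXiv:1603.04064.

\bibitem{ogt} S. Oveis Gharan, L. Trevisan, \emph{A new regularity lemma and faster approximation algorithms for low threshold rank graphs}, Theory Comput. 11 (2015), 241--256.

\bibitem{scott} A. Scott, \emph{Szemer\'edi's regularity lemma for matrices and sparse graphs}, Combin. Probab. Comput. 20 (2011), 455--466.

\bibitem{szegedy} B. Szegedy, \emph{Limits of kernel operators and the spectral regularity lemma}, European J. Combin. 32 (2011), 1156--1167.

\bibitem{sz} E. Szemer\'edi, \emph{Regular partitions of graphs}, Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976), CNRS, Paris, 1978, 399--401.

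\bibitem{tao} T. Tao, \emph{Szemer\'edi's regularity lemma revisited}, Contrib. Discrete Math. 1 (2006), 8--28; arXiv:math/0504472.

\bibitem{ttv} L. Trevisan, M. Tulsiani, S. Vadhan, \emph{Regularity, boosting, and efficiently simulating every high-entropy distribution}, Proc. 24th IEEE Conference on Computational Complexity (2009), 126--136.

\end{thebibliography}

\end{document}
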